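# Exact Limits of Adaptive Inference for Graph Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study confidence intervals for the graph invariants of a Gaussian graphical model whose edges may be too weak to be identified. The graph has $d$ vertices and bounded degree, and the partial correlations are $O(\sqrt{\log d/n})$. We make two contributions. (i) On the methodological side, we give an explicit spanning tree condition under which the density of a weighted subgraph can be estimated. These estimates yield one confidence region that serves all Lipschitz invariants. (ii) On the theoretical side, we prove that nothing else can be learned at the scale $d$ on any hyperfinite class, such as forests, lattices or planar graphs. The resulting confidence bounds are therefore locally asymptotically optimal up to $o(d)$, for every such invariant and at every parameter. We also find the exact critical signal strength of every monotone additive Lipschitz invariant. There are infinitely many phase transitions, all below the level at which edgewise testing begins to work.

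## 1 Introduction

A Gaussian graphical model describes a network through a precision matrix. We observe independent vectors $X_1,\dots,X_n\sim N(0,\Theta^{-1})$ in $\mathbb R^d$, and the graph $G(\Theta)$ joins $j\ne k$ when $\Theta_{jk}\ne0$. Recovering this graph requires every edge to be strong (Meinshausen and Bühlmann, 2006; Ravikumar et al., 2011).

Lu, Neykov and Liu (2017) proposed to infer a graph invariant $\mathcal I$ instead. Their skip-down method tests edges and evaluates $\mathcal I$ on those it finds significant. They show that its length adapts to the subgraph of strong edges, and is optimal in the worst case for several invariants. They ask whether some invariants are governed by weaker signals, and how to construct optimal intervals for them. Behind this lies a basic question: what do the data say about a graph beyond the edges that can be identified?

We answer this question for graphs of bounded degree, with sharp constants. Put

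$$L=\log d,\qquad \tau=\sqrt{2L/n},\qquad w_{jk}=-\frac{\Theta_{jk}}{\tau\sqrt{\Theta_{jj}\Theta_{kk}}}\quad(j\ne k).\tag{1.1}$$

We call $w_{jk}$ the *weight* of the edge $jk$. Its $z$-score is about $w_{jk}\sqrt{2L}$, so simultaneous testing of all pairs finds a typical edge only when $w_{jk}^2>2$. When $w_{jk}^2<1$, polynomially many non-edges at the same vertex look stronger than the edge. Nevertheless, we show that the density of a connected weighted subgraph $(F,w)$ can be estimated whenever

$$\operatorname{MST}_F(q)<1+\sum_{e\in F}w_e^2\,h(q_e)\qquad\text{for all }q\in[0,1]^F.\tag{1.2}$$

Here $\operatorname{MST}_F(q)$ is the length of a minimum spanning tree under the edge lengths $q$, and $h$ is a universal function defined in Section 2. We call such subgraphs *visible*. Our main result is that on hyperfinite classes the visible densities are all that can be learned.

The closest earlier works are Lu et al. (2017) and Neykov, Lu and Liu (2019), which determine signal rates up to constant factors. Zhang and Lu (2021) select hub nodes with false discovery rate control. A second line of research concerns the detection or recovery of a subgraph planted in noise (Addario-Berry et al., 2010; Choi, Patil and Rinaldo, 2026; Hou and Liu, 2026). In those detection problems the null hypothesis is pure noise, whereas we must compare two unknown graphs with unknown weights. For unstructured normal means, it is known that signals can be detected and counted without being located (Donoho and Jin, 2004; Meinshausen and Rice, 2006; Cai, Jin and Low, 2007). This corresponds to the case of a single edge in (1.2). Finally, Klusowski and Wu (2018a, 2018b) use graphs with matching subgraph counts to prove lower bounds under vertex sampling.

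Our contributions are as follows.

- **Methodology.** We estimate all visible densities by polynomial U-statistics and invert the estimates into a confidence region. The method needs no knowledge of the signal strength.

- **Theory of Inference.** The method is valid for all graphs of bounded degree. On hyperfinite classes, no honest method improves on it by a constant multiple of $d$ throughout any neighborhood of any parameter (Theorems 4.2 and 4.3). For monotone additive invariants, we give a formula for the critical signal strength (Theorem 4.4).

- **Fundamental Limits.** Two sequences of weighted graphs in a hyperfinite class have indistinguishable neighborhoods if and only if their visible densities agree asymptotically (Theorem 5.1).

### 1.1 Notation

Throughout, $d=d_n\to\infty$ and $(\log d)^5=o(n)$. A *weighted graph* has a real weight, possibly zero, on each edge, and we put $w_{jk}=0$ on non-edges. We write $W(\Theta)$ for $G(\Theta)$ with the weights (1.1), and $\mathcal I(\Theta)=\mathcal I(G(\Theta))$. A graph without isolated vertices is identified with its edge set. For $H\subseteq F$, let $\kappa(H)$ be the number of components of $(V(F),H)$. The number of subgraphs of $W$ isomorphic to $F$ is $N_F(W)$, where weights must match if $F$ is weighted. For a prior $\Pi$, we put $\mathbb P_\Pi=\int\mathbb P_\Theta\,d\Pi$. Complex variables are written $z=x+iy$. Constants $C,c>0$ may change from line to line.

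### 1.2 Paper Organization

Section 2 defines visible motifs. Section 3 describes the method, and Section 4 gives its theory and examples. Section 5 states the general lower bound, and Section 6 discusses the scope of the results. All proofs are in the supplement that follows the references.

## 2 Preliminaries on Graphs and Motifs

We fix a class $\mathcal H$ of graphs that is closed under isomorphisms, subgraphs and disjoint unions. The largest degree occurring in $\mathcal H$ is denoted by $s$, and we assume $1\le s<\infty$. Let $\mathcal W_d$ be the set of weighted graphs on $d$ vertices whose underlying graph lies in $\mathcal H$.

**Definition 2.1.** The class $\mathcal H$ is *hyperfinite* if for each $\gamma>0$ there is $K(\gamma)$ such that every $G\in\mathcal H$ splits into components of at most $K(\gamma)$ vertices after at most $\gamma|V(G)|$ edges are deleted.

Under a degree bound, examples include forests, planar graphs, graphs of bounded treewidth and subgraphs of a fixed lattice.

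**Definition 2.2.** An invariant $\mathcal I$ is *Lipschitz*, with constant $\ell$, if adding an edge changes it by at most $\ell$. It is *monotone* if adding an edge never decreases it, and *additive* if it adds over disjoint unions.

The negative number of isolated nodes $\mathcal I_{\rm Iso}$, the negative number of components $\mathcal I_{\rm Conn}$ and the matching number have all three properties.

We now define the function $h$. For $0<q\le1$, let $\psi_q\in L^2(-q,q)$ solve

$$\psi_q=1+T_q\psi_q,\qquad (T_q\psi)(t)=\frac1{\pi^2}\int_{-q}^q\frac{\operatorname{artanh}t-\operatorname{artanh}t'}{t-t'}\,\psi(t')\,dt'.$$

Set $h(q)=\frac12\int_{-q}^q\psi_q$ and $h(0)=0$. Section S.1 shows that $h$ is well defined and continuous, and that

$$q+\frac{2q^2}{\pi^2}\le h(q)\le2q,\qquad h(q)=q+\frac{2q^2}{\pi^2}+O(q^3).\tag{2.1}$$

**Definition 2.3** (Visible motif). A *motif* $(F,w)$ is a finite connected graph with at least one edge and with nonzero weights. Its *deficiency* is

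$$D(F,w)=\max_{q\in[0,1]^F}\Big\{\operatorname{MST}_F(q)-\sum_{e\in F}w_e^2h(q_e)\Big\}.$$

The motif is *visible* if $D(F,w)<1$.

The set $\mathcal V_F$ of visible weight vectors is open, and it is preserved when any $|w_e|$ increases. A single edge is always visible. We will use the standard identity

$$\operatorname{MST}_F(q)=\int_0^1\big[\kappa(\{e:q_e<t\})-1\big]\,dt.\tag{2.2}$$

For a continuous function $\chi$ with compact support in $\mathcal V_F$, and a weighted graph $W$ on $d$ vertices, put

$$\rho_{F,\chi}(W)=\frac1d\sum_\phi\chi\big((w_{\phi(e)})_{e\in F}\big),$$

where $\phi$ runs over the injections $V(F)\to V(W)$. Fix a list $(F_j,\chi_j)_{j\ge1}$ that contains a uniformly dense set of such functions for each $F$.

**Definition 2.4** (Visible profile). The *profile* of $W$ is the sequence $\rho(W)$ with entries $\rho_j(W)=\rho_{F_j,\chi_j}(W)$. We write $\rho(\Theta)=\rho(W(\Theta))$ and

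$$\operatorname{dist}(\rho,\rho')=\sum_{j\ge1}2^{-j}\min(1,|\rho_j-\rho_j'|).$$

Finally, two weighted graphs on $d$ vertices are *$\delta$-close* if, after at most $\delta d$ edges are deleted from each, some isomorphism between them changes no weight by more than $\delta$. We apply this term to precision matrices through $W(\Theta)$.

## 3 Inferential Method Based on Visible Motifs

Let $\mathcal U(A)$ be the set of precision matrices whose degrees and absolute weights are at most $A$, and whose graph belongs to $\mathcal H$ after at most $d/L$ edges are deleted. Thus the structural assumption may fail on a vanishing fraction of the graph. For a fixed $\alpha\in(0,1)$, a lower confidence bound $\widetilde{\mathcal I}$ is *honest* if

$$\liminf_{n\to\infty}\inf_{\Theta\in\mathcal U(A)}\mathbb P_\Theta\big(\widetilde{\mathcal I}\le\mathcal I(\Theta)\big)\ge1-\alpha\qquad\text{for every }A.$$

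Upper confidence bounds are covered by passing to $-\mathcal I$. For monotone invariants only the lower endpoint is informative, since arbitrarily weak edges may be present.

---

**Algorithm 1** Profile Method

**Input:** the data, the class $\mathcal H$ and a tolerance $\epsilon_n$.

1. Use $\lceil\sqrt{nL}\rceil$ observations to estimate the variances, and standardize the remaining observations.
2. Approximate each $\chi_j$ by a sum of products $\prod_eP_e$ of the polynomials in Lemma S.3.
3. For each product, estimate $d^{-1}\sum_\phi\prod_eP_e(\Sigma_{\phi(e)}/\tau)$ by its unbiased U-statistic, where $\Sigma$ is the covariance matrix after standardization. Add these estimates to obtain $\widehat\rho_j$.
4. Form $\widehat{\mathcal C}=\{W\in\mathcal W_d:\operatorname{dist}(\widehat\rho,\rho(W))\le\epsilon_n\}$.

**Output:** for each invariant $\mathcal I$ with Lipschitz constant $\ell$, the bound $\widehat{\mathcal I}_L=\min_{W\in\widehat{\mathcal C}}\mathcal I(W)-\ell d/L$.

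---

The number of estimated coordinates and the accuracy in Step 2 grow slowly with $n$. If $\widehat{\mathcal C}$ is empty, we replace it by $\mathcal W_d$.

## 4 Theory of the Profile Method

### 4.1 Validity of the Confidence Bounds

The results of this subsection hold for every class $\mathcal H$, including the class of all graphs of degree at most $s$.

**Theorem 4.1** (Estimation of the profile). *There are estimators $\widehat\rho$ as in Algorithm 1 such that, for all $A$ and $\epsilon>0$,*

$$\sup_{\Theta\in\mathcal U(A)}\mathbb P_\Theta\big(\operatorname{dist}(\widehat\rho,\rho(\Theta))>\epsilon\big)\to0.$$

Define the *oracle length*

$$\Lambda_n(\Theta)=\mathcal I(\Theta)-\min\big\{\mathcal I(W):W\in\mathcal W_d,\ \operatorname{dist}(\rho(W),\rho(\Theta))\le2\epsilon_n\big\}.\tag{4.1}$$

It measures how far the invariant can fall while the visible profile stays essentially the same.

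**Theorem 4.2** (Coverage and length). *There is a sequence $\epsilon_n\to0$ with the following property. For every $A$, with probability tending to one uniformly over $\mathcal U(A)$, all Lipschitz invariants simultaneously satisfy*

$$0\le\mathcal I(\Theta)-\widehat{\mathcal I}_L\le\Lambda_n(\Theta)+\ell d/L.$$

### 4.2 Optimality and Adaptivity of the Confidence Bounds

The next theorem matches Theorem 4.2 near every parameter. The competing method may be tailored to both the invariant and the parameter.

**Theorem 4.3** (Local optimality). *Let $\mathcal H$ be hyperfinite, let $\mathcal I$ be Lipschitz, and let $\Theta_n\in\mathcal U(A_0)$ be any sequence. For every honest $\widetilde{\mathcal I}$ and every $\delta>0$, there are $A$ and matrices $\widetilde\Theta_n\in\mathcal U(A)$, $\delta$-close to $\Theta_n$, such that*

$$\liminf_{n\to\infty}\mathbb P_{\widetilde\Theta_n}\Big(\mathcal I(\widetilde\Theta_n)-\widetilde{\mathcal I}\ge\Lambda_n(\Theta_n)-\delta d\Big)\ge1-\alpha.$$

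We next determine when the length is negligible. Let $\mathcal U(A,r)$ consist of those $\Theta\in\mathcal U(A)$ in which all but $d/L$ edges satisfy $w_e^2\ge r$. The *critical strength* $r^*(\mathcal I)$ is the infimum of the $r>0$ for which some honest bound satisfies $\mathcal I(\Theta)-\widetilde{\mathcal I}=o_P(d)$ uniformly over each $\mathcal U(A,r)$. It corresponds to the partial correlation $\sqrt{2r^*\log d/n}$. For a connected graph $F$ with at least one edge, put

$$\beta_F=\sum_{H\subseteq F}(-1)^{|F\setminus H|}\,\mathcal I\big((V(F),H)\big),\qquad r(F)=\sup_{0\ne q\in[0,1]^F}\frac{\operatorname{MST}_F(q)-1}{\sum_eh(q_e)}\in[0,1].$$

**Theorem 4.4** (Critical signal strength). *Let $\mathcal I$ be monotone, additive and Lipschitz. Then, with $\sup\varnothing=0$,*

$$r^*(\mathcal I)\ge\sup\{r(F):F\in\mathcal H,\ \beta_F\ne0\}.$$

*Equality holds, and is attained by Algorithm 1, if $\mathcal H$ is hyperfinite or if only finitely many $F\in\mathcal H$ have $\beta_F\ne0$.*

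Taking $q\equiv1$ shows that $r(F)>0$ unless $F$ is a single edge. So $r^*(\mathcal I)=0$ exactly when $\mathcal I$ is, on $\mathcal H$, a linear combination of the numbers of vertices and edges. Among the invariants in Theorem 4.4, these are the only ones that can be inferred to accuracy $o(d)$ from signals of order $o(\sqrt{\log d/n})$. This settles the question of Lu et al. (2017) at that accuracy.

A tree with $k$ edges and squared weights $r$ has deficiency $k\max_q\{q-rh(q)\}$. Its threshold $r(F)$ is therefore

$$r_k=\max_{0<q\le1}\frac{q-1/k}{h(q)}.$$

By (2.1), we have $0=r_1<r_2<\cdots<1$ and

$$r_k=1-\frac{2\sqrt2}{\pi\sqrt k}+O(1/k).$$

**Example 4.1** (Isolated nodes). Since $\mathcal I_{\rm Iso}=-\sum_v\sum_k(-1)^k\binom{\deg v}k$, the graphs with $\beta_F\ne0$ are the stars. Hence $r^*(\mathcal I_{\rm Iso})=r_s$ for every class $\mathcal H$. Likewise, for $k\le s$, the $k$-th moment of the degree distribution has threshold $r_k$.

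**Example 4.2** (Components and matchings). On forests, $\mathcal I_{\rm Conn}=|E|-d$, so $r^*(\mathcal I_{\rm Conn})=0$. A cycle of length $k$ has $\beta_F=-1$ and $r(F)\ge(1-1/k)r_{k-1}$. If $\mathcal H$ contains arbitrarily long cycles, then $r^*(\mathcal I_{\rm Conn})=1$, even when $\mathcal H$ is not hyperfinite (see Section S.4). For the matching number, every path has $\beta_F=\pm1$. Its critical strength is thus 1 already on the class of forests of degree at most $s\ge2$.

**Example 4.3** (Adaptivity). Let $\mathcal H$ be the forests of degree at most $s\ge2$, and let $\mathcal I=\mathcal I_{\rm Iso}$. Suppose that $W(\Theta)$ is a perfect matching with squared weights $r>0$. If $r\le r_2$, its profile agrees asymptotically with that of a path on $d/2$ vertices together with $d/2$ isolated nodes. No forest with the same number of edges has more isolated nodes, so $\Lambda_n=d/2+o(d)$. If $r>r_2$, pairs of adjacent edges of this weight are visible, and $\Lambda_n=o(d)$. The method therefore certifies half of the nodes as non-isolated for every $r>0$, and almost all of them once $r>r_2$. Note that $r_2<1/2$.

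## 5 A Generic Lower Bound

Theorem 4.3 rests on the following characterization.

**Theorem 5.1** (Completeness of the visible profile). *Let $\mathcal H$ be hyperfinite, and let $W_n,W_n'\in\mathcal W_d$ have uniformly bounded weights. The following are equivalent.*

*(a) $\operatorname{dist}(\rho(W_n),\rho(W_n'))\to0$.*

*(b) For every $\delta>0$ there are $A$ and priors $\Pi_n,\Pi_n'$ on $\mathcal U(A)$, supported for large $n$ on matrices $\delta$-close to $W_n$ and $W_n'$ respectively, such that $\operatorname{TV}(\mathbb P_{\Pi_n},\mathbb P_{\Pi_n'})\to0$.*

We outline the proof that (a) implies (b). First, we cut both graphs into bounded blocks while keeping their visible counts equal. Second, we regard the power of a test as a holomorphic function of the correlations in one block. A reservoir of $o(d)$ extra variables hides the location of that block, and this bounds the power function at complex arguments. Third, the maximum principle shows that a motif with $D>1$ has a negligible effect. Finally, duality produces two priors whose blocks can be exchanged at a total variation cost of $o(1/d)$ each.

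Several tools come from earlier work. Polynomial estimators and their duality with mixture priors appear in Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Polyanskiy, Suresh and Wu (2017) solve such dual problems by complex analysis. Our cutting step adapts the local partitions of Hassidim et al. (2009). Newman and Sohler (2013) show that noiseless local statistics determine a hyperfinite graph up to $o(d)$ edges, and Theorem 5.1 identifies which of these statistics survive the noise.

## 6 Discussion

Weak edges carry structural information that edgewise testing discards, and condition (1.2) describes this information exactly. The results concern bounded degrees, bounded weights and accuracy $o(d)$. They do not address the optimal length for invariants of bounded range, such as the maximum degree. The lower bounds use the $d/L$ exceptional edges allowed in $\mathcal U(A)$, and the upper bounds hold on the same space. We make no claim that the minimization in Algorithm 1 is efficient for a general invariant. Local optimality beyond hyperfinite classes, and the case of growing degrees, remain open.

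## References

ADDARIO-BERRY, L., BROUTIN, N., DEVROYE, L. and LUGOSI, G. (2010). On combinatorial testing problems. *Ann. Statist.* **38** 3063–3092.

CAI, T. T., JIN, J. and LOW, M. G. (2007). Estimation and confidence sets for sparse normal mixtures. *Ann. Statist.* **35** 2421–2449.

CAI, T. T. and LOW, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39** 1012–1041.

CHOI, I., PATIL, P. and RINALDO, A. (2026). On statistical-computational gaps in graph combinatorial testing problems. arXiv:2610.41995.

DONOHO, D. and JIN, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* **32** 962–994.

HASSIDIM, A., KELNER, J. A., NGUYEN, H. N. and ONAK, K. (2009). Local graph partitions for approximation and testing. *Proc. FOCS* 22–31.

HOU, Z. and LIU, J. (2026). Recovery thresholds for hidden weighted sparse graphs. arXiv:2606.14335.

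KLUSOWSKI, J. M. and WU, Y. (2018a). Counting motifs with graph sampling. arXiv:1802.07773.

KLUSOWSKI, J. M. and WU, Y. (2018b). Estimating the number of connected components in a graph via subgraph sampling. arXiv:1801.04339.

LEPSKI, O., NEMIROVSKI, A. and SPOKOINY, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

LU, J., NEYKOV, M. and LIU, H. (2017). Adaptive inferential method for monotone graph invariants. arXiv:1707.09114.

MEINSHAUSEN, N. and BÜHLMANN, P. (2006). High-dimensional graphs and variable selection with the Lasso. *Ann. Statist.* **34** 1436–1462.

MEINSHAUSEN, N. and RICE, J. (2006). Estimating the proportion of false null hypotheses among a large number of independently tested hypotheses. *Ann. Statist.* **34** 373–393.

NEWMAN, I. and SOHLER, C. (2013). Every property of hyperfinite graphs is testable. *SIAM J. Comput.* **42** 1095–1112.

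NEYKOV, M., LU, J. and LIU, H. (2019). Combinatorial inference for graphical models. *Ann. Statist.* **47** 795–827.

OHSAWA, T. and TAKEGOSHI, K. (1987). On the extension of $L^2$ holomorphic functions. *Math. Z.* **195** 197–204.

POLYANSKIY, Y., SURESH, A. T. and WU, Y. (2017). Sample complexity of population recovery. *Proc. COLT* 1589–1618.

RAVIKUMAR, P., WAINWRIGHT, M. J., RASKUTTI, G. and YU, B. (2011). High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence. *Electron. J. Stat.* **5** 935–980.

SION, M. (1958). On general minimax theorems. *Pacific J. Math.* **8** 171–176.

ZHANG, L. and LU, J. (2021). StarTrek: Combinatorial variable selection with false discovery rate control. arXiv:2108.09904.

---

# Technical Supplement

Besides classical complex analysis, we use two published results.

- **Extension theorem** (Ohsawa and Takegoshi, 1987). If $\varphi$ is continuous and subharmonic on $\mathbb C$ and $z_0\in\mathbb C$, there is an entire $G$ with $G(z_0)=1$ and $\int_{\mathbb C}|G|^2e^{-\varphi}(1+|z-z_0|^2)^{-2}\le Ce^{-\varphi(z_0)}$. The constant $C$ is absolute.

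- **Minimax theorem** (Sion, 1958). For a separately continuous and separately affine function on a product of two convex sets, one of them compact, the infimum and supremum may be exchanged.

## S.1 An Extremal Problem for One Edge

For a real $\psi\in L^2(-q,q)$, define in the upper half-plane

$$f(\zeta)=\frac i{2\pi}\int_{-q}^q\frac{\psi(t)}{\zeta-t}\,dt,$$

and let $m$ be the boundary value of $\operatorname{Im}f$. On the real line, $\operatorname{Re}f=\frac12\psi\mathbf 1_{(-q,q)}$. The Hilbert transform is an isometry, so $\int_{\mathbb R}m^2=\frac14\|\psi\|^2$. Partial fractions give

$$\frac{\operatorname{artanh}t-\operatorname{artanh}t'}{t-t'}=\frac12\int_{|v|>1}\frac{dv}{(v-t)(v-t')},\qquad\text{so}\qquad\langle\psi,T_q\psi\rangle=2\int_{|v|>1}m^2.\tag{S.1}$$

Hence $0\le T_q\le\frac12$, and $\psi_q=\sum_{k\ge0}T_q^k1$ is well defined, even and at least 1. The kernel of $T_q$ is at least $\pi^{-2}$, and equals $\pi^{-2}+O(q^2)$ as $q\to0$. This gives (2.1). Dominated convergence in the series shows that $h$ is continuous on $[0,1]$.

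Let $\mathcal A$ be the set of pairs $(a,b)$ for which some continuous subharmonic function $u$ on $\mathbb C$ satisfies

$$u(z)\le y^2+\min(a,x^2-b),\qquad u\le0\text{ on }\mathbb R,\qquad u(1)=0.\tag{S.2}$$

This set is convex, and $a\ge0$ on it. Part (a) of the next lemma drives the lower bound, and part (b) drives the upper bound.

**Lemma S.1.** *Let $0<q<1$.*

*(a) There is a function $Z_q$, holomorphic in the upper half-plane and continuous on its closure except for logarithmic singularities at $\pm q$ and $\pm1$, with the following properties. It is real on the imaginary axis and on $\{t\in\mathbb R:|t|>1\}$, it tends to 1 at infinity, and*

$$\int_{-1}^1(\operatorname{Im}Z_q)^2+\int_{-q}^q(\operatorname{Re}Z_q)^2=h(q).\tag{S.3}$$

*(b) There is $(a,b)\in\mathcal A$ with $2qb-2(1-q)a=h(q)$.*

*Proof.* Take $\psi=\psi_q$. Then $m$ is odd, and it is positive and decreasing on $(q,\infty)$. Put

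$$g(\zeta)=1+\frac2\pi\int_1^\infty\frac{v\,m(v)}{v^2-\zeta^2}\,dv,\qquad Z(\zeta)=g(\zeta)-f(\zeta)=1+\frac2\pi\int_0^1\frac{v\,m(v)}{\zeta^2-v^2}\,dv.\tag{S.4}$$

The last equality uses $f(\zeta)=\pi^{-1}\int_{\mathbb R}m(v)(v-\zeta)^{-1}dv$. By (S.1), $g=1+T_q\psi=\psi$ on $(-q,q)$. On $[0,1)$ the function $g$ is real analytic and increases to infinity. In particular $\psi$ is smooth on $[-q,q]$, which gives the stated regularity of $Z$. The boundary values are as follows.

| Interval | $Z$ | $f$ |
|---|---|---|
| $(0,q)$ | $\psi/2-im$ | $\overline Z$ |
| $(q,1)$ | $g-im$, with $g$ real | $im$ |
| $(1,\infty)$ | real | $im$ |

Both $Z$ and $f$ are conjugated by the reflection $\zeta\mapsto-\bar\zeta$. By (S.1), the left side of (S.3) equals

$$\Big(\tfrac14\|\psi\|^2-\tfrac12\langle\psi,T_q\psi\rangle\Big)+\tfrac14\|\psi\|^2=\tfrac12\langle\psi,1\rangle=h(q).$$

This proves (a) with $Z_q=Z$. We prove (b) in four steps.

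*Step 1: signs.* By the table, $f$ continues across $(-q,q)$ as $\overline{Z(\bar\zeta)}$. Its imaginary part is then harmonic in the right half-plane slit along $[q,\infty)$. It vanishes on the imaginary axis and at infinity, is nonnegative on both sides of the slit, and has only logarithmic singularities. The maximum principle gives $m>0$ on $(0,q)$. The boundary values now show that $0\le\operatorname{Re}f\le\operatorname{Re}Z$ in the upper half-plane. Also, $\operatorname{Im}g\ge0$ in the first quadrant by (S.4).

*Step 2: a conformal map.* Follow the boundary of the first quadrant.

- The imaginary axis is mapped monotonically onto $[\psi(0)/2,1)$.
- The interval $(0,q)$ is mapped onto a graph $\Gamma_1$ over $(\psi(0)/2,\psi(q)/2)$. It lies below the real axis and descends to infinity.
- The interval $(q,1)$ is mapped onto a graph $\Gamma_2$ over $(\psi(q),\infty)$. Its height increases from $-\infty$ to $-m(1)$.
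- The interval $(1,\infty)$ is mapped decreasingly onto itself.

Let $\Omega$ be the part of the fourth quadrant bounded by these curves. The image of the boundary winds once around $\Omega$ and zero times around its exterior. The argument principle, applied to the bounded function $1/(1+Z)$, shows that $Z$ maps the first quadrant conformally onto $\Omega$.

*Step 3: the function $u$.* On $\Omega$, define a harmonic function by $u_x-iu_y=2f\circ Z^{-1}$ and $u(1)=0$. By the table, its gradient equals that of $|z|^2$ on $\Gamma_1$, and that of $y^2$ on $\Gamma_2$. So there are constants $a,b$ with $u=|z|^2-b$ on $\Gamma_1$ and $u=y^2+a$ on $\Gamma_2$. Extend $u$ by these formulas to the two remaining parts of the fourth quadrant, and then evenly in $x$ and $y$.

The extension is $C^1$ off the real axis, and its Laplacian is nonnegative there. As the positive real axis is approached from below, $u_y$ tends to 0 for $x\le1$ and to $-2m\le0$ for $x>1$. Hence $u$ is subharmonic on $\mathbb C$.

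By Step 1, throughout the fourth quadrant,

$$0\le u_x\le2x,\qquad\partial_y(u-y^2)\le0.$$

Since $u=|z|^2-b$ on the imaginary axis, we get $u\le|z|^2-b$ everywhere. The function $u-y^2$ does not decrease as we move right or down, and such moves eventually reach the region below $\Gamma_2$. So $u\le y^2+a$. Finally, $u$ vanishes on $[1,\infty)$ and is nondecreasing on $[0,1]$. Thus (S.2) holds.

*Step 4: the identity.* The function $u\circ Z=\operatorname{Re}\int_\infty^\zeta2fZ'$ is harmonic in the upper half-plane and vanishes for real $|t|>1$. Its singularities are at most squares of logarithms. It is $O(|\zeta|^{-3})$ at infinity, since $f=O(|\zeta|^{-1})$ and $Z'=O(|\zeta|^{-3})$. Letting $\zeta\to i\infty$ in the Poisson formula gives

$$0=\int_{-1}^1u(Z(t))\,dt=h(q)-2qb+2(1-q)a,$$

where the second equality uses (S.3). ∎

## S.2 Proofs of Results on the Profile Method

### S.2.1 Construction of the Polynomials

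**Lemma S.2.** *If $(F,w)$ is visible, there are pairs $(a_e,b_e)\in\mathcal A$ such that, for all $H\subseteq F$,*

$$\kappa(H)+2\sum_{e\in H}w_e^2a_e-2\sum_{e\notin H}w_e^2b_e<2.\tag{S.5}$$

*Proof.* Lemma S.1(b) gives $\sup_{\mathcal A}\{2qb-2(1-q)a\}\ge h(q)$ for $0<q<1$. This extends to $q=0$ and $q=1$ by taking limits, because $a\ge0$ and $b\le1$ on $\mathcal A$.

Let $H$ be random, and put $q_e=\mathbb P(e\notin H)$. Every spanning tree $S$ satisfies $\kappa(H)\le1+|S\setminus H|$, so $\mathbb E\kappa(H)\le1+\operatorname{MST}_F(q)$. Hence the infimum over $\mathcal A^F$ of the expected left side of (S.5) is at most $1+D(F,w)<2$. The minimax theorem completes the proof. ∎

**Lemma S.3.** *Let $w\ne0$, $r=w^2$, $(a,b)\in\mathcal A$ and $\epsilon>0$. There is an open interval $J\ni w$, not containing 0, with the following property. For every Lipschitz function $\chi$ supported in $J$ and every $A\geq 1$, there are real polynomials $P=P_d$ of degree $O(L)$ such that:*

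*(a) $P(0)=0$, and uniformly on $[-A,A]$ we have $P\to\chi$ and $P'=O(1)$;*

*(b) for large $d$, the function $V(\mu)=\sum_{k\ge1}P^{(k)}(\mu)^2/(k!(2L)^k)$ is at most $d^{2ra+\epsilon}$ on $[-A,A]$, and at most $d^{-2rb+\epsilon}$ on a fixed neighborhood of 0.*

*Proof.* Let $\eta>0$ be small and $J=(w-\eta,w+\eta)$. In exponents, $C$ depends only on $w,a,b$. Take $u$ from (S.2), and put $v(z)=(1-4\eta)r\,u(z/w)$. The extension theorem with $\varphi=Lv$ and the mean value inequality give an entire $G$ with $G(w)=1$ and

$$|G(z)|^2\le CL^2(1+|z|^2)^2\,d^{\,v^*(z)},\qquad v^*(z)=\max_{|z'-z|\le1/L}v(z').\tag{S.6}$$

Thus $|G|\le d^{o(1)}$ within distance $1/L$ of $w$. By Cauchy's estimate, $|G|\ge1/2$ on an interval of length $d^{-o(1)}$ around $w$. Define the entire function

$$k(z)=c_d\,G(w+z)\,\overline{G(w+\bar z)}\,e^{-\eta Lz^2},$$

where $c_d\le d^{o(1)}$ is chosen so that $k$ is a probability density on $\mathbb R$. On $\mathbb R$, the function $v^*$ is bounded above, and it is at most $o(1)$ on compact sets. So (S.6) shows that $k$ concentrates at 0.

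Put $g(z)=\int\chi(t)k(z-t)\,dt$. This function is entire. On $\mathbb R$ it converges uniformly to $\chi$, and its derivative is bounded by the Lipschitz constant of $\chi$. We have $(|x|+2\eta)^2\le(1+\eta)x^2+C\eta$, and the same holds for $y$. Together with (S.2) and (S.6), this gives for large $d$ and all $z$

$$|g(z)|\le d^{\,(1-\eta)y^2+\min\{ra,\ (1-\eta)x^2-rb\}+C\eta}.\tag{S.7}$$

Let $g_{\rm tail}$ be the part of the Taylor series of $g$ of degree above $C_1L$. Cauchy's estimate on the circle of radius $(1+\eta/4)|z|$ gives

$$|g_{\rm tail}(z)|\le\frac5\eta\,(1+\eta/4)^{-C_1L}\,d^{\,(1-\eta/2)|z|^2-rb+C\eta}.$$

Since $(1-\eta/2)|z|^2\le|z-\mu|^2+2\mu^2/\eta$, a large $C_1$ ensures that

$$|g_{\rm tail}(z)|\le d^{\,|z-\mu|^2-r|b|-1}\qquad\text{for all }z\in\mathbb C,\ \mu\in[-A,A].$$

So $P=g-g_{\rm tail}-g(0)$ satisfies (a). Moreover, $|P(z)|\le B\,d^{|z-\mu|^2}$, where $B=d^{ra+C\eta}$ for $|\mu|\le A$ and $B=d^{-rb+C\eta}$ for $|\mu|\le\eta$. Cauchy's estimate with radius $\sqrt{j/(2L)}$ bounds the $j$-th term of $V(\mu)$ by $B^2j!\,e^j/j^j\le eB^2\sqrt j$. There are $O(L)$ terms, so (b) holds when $\eta$ is small. ∎

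### S.2.2 Proof of Theorem 4.1

Fix a visible motif $(F,w^0)$ and put $r_e=(w_e^0)^2$. Take $(a_e,b_e)$ from Lemma S.2, and let $\epsilon$ be small compared with the slack in (S.5). Take the intervals $J_e$ from Lemma S.3. We first treat $\chi=\prod_e\chi_e$, where $\chi_e$ is Lipschitz and supported in $J_e$. Let $P_e$ and $V_e$ be given by Lemma S.3 with $A+1$ in place of $A$. All bounds below are uniform over $\mathcal U(A)$.

Condition on the observations used in Step 1 of Algorithm 1. With probability tending to one, the remaining $n'=(1-o(1))n$ observations have covariance

$$\Sigma=S(I-\tau w)^{-1}S,\qquad S\text{ diagonal},\quad\|S-I\|=o(1),$$

where $w$ is the matrix of weights, with zero diagonal. Put $\sigma_{jk}=\Sigma_{jk}/\tau$ for $j\ne k$. The Neumann series gives

$$\|\Sigma\|=1+o(1),\qquad\max_j\sum_{k\ne j}|\sigma_{jk}-w_{jk}|=o(1).\tag{S.8}$$

Let $Q(\sigma)=\sum_\phi\prod_eP_e(\sigma_{\phi(e)})$.

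*Bias.* By (S.8) and Lemma S.3(a), the matrices $(P_e(\sigma_{jk}))$ and $(\chi_e(w_{jk}))$ have bounded absolute row sums. Their difference has absolute row sums $o(1)$. Replace one factor at a time, and sum along a spanning tree of $F$ containing the replaced edge. This gives $Q(\sigma)=d\,\rho_{F,\chi}(\Theta)+o(d)$.

*Variance.* The vectors $Y_i=(X_{ij}X_{ik}/\tau)_{j<k}$ have mean $\sigma$. By the variance formula for Gaussian quadratic forms, their covariance matrix has norm at most $\|\Sigma\|^2/\tau^2$. The unbiased U-statistic $\widehat Q$ is the symmetric function of $Y_1,\dots,Y_{n'}$ that is affine in each argument and equals $Q$ on the diagonal. It has the orthogonal expansion

$$\widehat Q=\sum_k\frac1{k!}\ \operatorname*{Average}_{i_1,\dots,i_k\text{ distinct}}\ \nabla^kQ(\sigma)[Y_{i_1}-\sigma,\dots,Y_{i_k}-\sigma].$$

The $k$-th term has variance at most

$$\frac{\|\nabla^kQ(\sigma)\|_{\rm F}^2}{k!}\Big(\frac{\|\Sigma\|^2}{\tau^2(n'-k)}\Big)^k.$$

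Since $n\tau^2=2L$ and $\deg Q=O(L)$, we obtain a sum over multi-indices:

$$\operatorname{Var}\widehat Q\le d^{o(1)}\sum_{\mathbf k\ne0}\frac{(\partial^{\mathbf k}Q(\sigma))^2}{\mathbf k!\,(2L)^{|\mathbf k|}}.$$

Fix $\mathbf k\ne0$. Only maps $\phi$ with $\phi(F)\supseteq\operatorname{supp}\mathbf k$ contribute to $\partial^{\mathbf k}Q$. Over these maps, the products of the undifferentiated factors $|P_e|$ have sum $O(1)$, because $F$ is connected and the row sums are bounded. Apply the Cauchy–Schwarz inequality with these products as weights, and then sum over $\mathbf k$. This yields

$$\operatorname{Var}\widehat Q\le d^{o(1)}\sum_\phi\prod_e\big(V_e+|P_e|\big)(\sigma_{\phi(e)}).$$

Put $B_{jk}=\mathbf 1\{jk\in G(\Theta)\}+|\sigma_{jk}|$, a matrix with bounded row sums. Off the graph we have $\sigma_{jk}=o(1)$. So Lemma S.3 gives

$$\big(V_e+|P_e|\big)(\sigma_{jk})\le Cd^\epsilon\big(d^{2r_ea_e}B_{jk}+d^{-2r_eb_e}\big).$$

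Expand the product and use $\sum_\phi\prod_{e\in H}B_{\phi(e)}=O(d^{\kappa(H)})$. By (S.5), $\operatorname{Var}\widehat Q=o(d^2)$. Hence $\widehat Q/d$ is uniformly consistent for $\rho_{F,\chi}(\Theta)$.

By a partition of unity and the Stone–Weierstrass theorem, each $\chi_j$ is a uniform limit of finite sums of such products. On $\mathcal U(A)$ we have $|\rho_{F,\chi}|\le C\|\chi\|_\infty$. So each $\rho_j$ can be estimated to any fixed accuracy on each $\mathcal U(A)$. The sets $\mathcal U(A)$ increase with $A$. Letting $A$, the accuracy and the number of estimated coordinates grow slowly enough gives a single estimator for all $A$. ∎

### S.2.3 Proof of Theorem 4.2

Let $W^\circ\in\mathcal W_d$ be obtained from $W(\Theta)$ by deleting at most $d/L$ edges. Then $\operatorname{dist}(\rho(W^\circ),\rho(\Theta))\to0$ uniformly on each $\mathcal U(A)$. Choose $\epsilon_n\to0$ so slowly that, for each $A$, this distance and $\operatorname{dist}(\widehat\rho,\rho(\Theta))$ are both at most $\epsilon_n/2$ with probability tending to one uniformly.

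On that event $W^\circ\in\widehat{\mathcal C}$, which gives the first inequality. Every member of $\widehat{\mathcal C}$ is admissible in (4.1), which gives the second. ∎

## S.3 Proofs for the Generic Lower Bound

### S.3.1 A Maximum Principle for Motifs

For $H\subseteq F$ and $z\in\mathbb C^F$, put

$$\omega_H(z)=1-\frac{\kappa(H)}2+\sum_{e\in F}y_e^2+\sum_{e\in F\setminus H}x_e^2.$$

**Lemma S.4.** *If $D(F,w)>1$, there are $A_1$ and $c>0$ with the following property. Let $g_d$ be holomorphic near the polydisc $\{\max_e|z_e|\le A_1\}$, and bounded by a constant on its real points. Suppose that $|g_d|\le d^{\omega_H+o(1)}$ uniformly on the polydisc, for every $H\subseteq F$. Then $|g_d(w)|\le d^{-c}$ for large $d$.*

*Proof.* Choose $q\in(0,1)^F$ with $\operatorname{MST}_F(q)>1+\sum_ew_e^2h(q_e)$. For a large number $v$, define a holomorphic curve by

$$z_e(\zeta)=w_e\,Z_{q_e}(\zeta)/Z_{q_e}(iv).$$

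It passes through $w$ at $\zeta=iv$, and it is real for real $|\zeta|>1$. Put $H_t=\{e:q_e<|t|\}$ and

$$E_v=\int_{-1}^1\omega_{H_t}(z(t))\,\frac{v\,dt}{\pi(v^2+t^2)}.$$

By (2.2) and (S.3), as $v\to\infty$,

$$\pi vE_v\to1-\operatorname{MST}_F(q)+\sum_ew_e^2h(q_e)<0.$$

Fix $v$ with $E_v<0$.

Remove from the half-plane the half-discs of radius $\varepsilon$ around the finitely many singular points. On the remaining domain, $|z(\zeta)|=O(\log(1/\varepsilon))$. Seen from $iv$, the small arcs have harmonic measure $O(\varepsilon)$. The harmonic measure of this domain therefore differs from the Poisson measure by $O(\varepsilon)$ in total variation.

Choose $A_1$ so that the polydisc contains the image of the domain. The function $L^{-1}\log|g_d(z(\zeta))|$ is subharmonic there and bounded above. On the boundary, it is at most $o(1)$ for $|t|>1$, at most $\omega_{H_t}(z(t))+o(1)$ for $|t|<1$, and at most $C\log^2(1/\varepsilon)$ on the arcs. Hence

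$$L^{-1}\log|g_d(w)|\le E_v+O\big(\varepsilon\log^2(1/\varepsilon)\big)+o(1).$$

A small fixed $\varepsilon$ finishes the proof. ∎

### S.3.2 Graphs Made of Bounded Blocks

The next result does not require hyperfiniteness.

**Proposition S.5.** *Let $\mathcal B$ be a finite subset of $\mathcal W_R$. Let $\mu_n,\mu_n'$ be distributions on $\mathcal B$ under which every motif with $D\le1$ has the same expected number of copies. Then there are $A$ and priors $\Pi_n,\Pi_n'$ on $\mathcal U(A)$ such that $\operatorname{TV}(\mathbb P_{\Pi_n},\mathbb P_{\Pi_n'})\to0$ and the following holds.*

*Uniformly on the support of $\Pi_n$, the graph $W(\Theta)$ is a disjoint union of a graph on $o(d/L)$ vertices and $(\mu_n(B)+o(1))d/R$ copies of each $B\in\mathcal B$, with zero edge weights replaced by $\tau$. The same holds for $\Pi_n'$ and $\mu_n'$.*

*Proof.* Choose $A_1$ as in Lemma S.4 for all motifs with $D>1$ that occur in $\mathcal B$. Enlarge it to exceed all absolute weights in $\mathcal B$ by 2.

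*Step 1: the model.* Let $\mathcal X=[-A_1,A_1]^{\binom R2}$, whose elements we view as symmetric matrices with zero diagonal. A *block of type* $x\in\mathcal X$ consists of $R$ Gaussian variables with covariance $I+\tau x$. Let $\Gamma\subset\mathcal X$ be the product grid whose coordinates are multiples of $1/L$ or weights occurring in $\mathcal B$. Put $M=\lceil de^{-\sqrt L}\rceil$.

We form a *reservoir* of $2M|\Gamma|=o(d/L)$ blocks. The numbers $m_x$ of blocks of the types $x\in\Gamma\setminus\{0\}$ are independent and uniform on $\{M+1,\dots,2M\}$. The remaining reservoir blocks have type 0. The other variables form $N$ *free* blocks, apart from fewer than $R$ independent standard normal variables. Given their types, the blocks are independent. The $d$ variables are finally permuted at random, so it suffices to consider permutation invariant tests $\varphi\in[0,1]$.

Fix such a test, and give $N-1$ of the free blocks arbitrary random types, independent of the reservoir. Let $\Phi(x)$ be the expectation of $\varphi$ when the last free block has type $x$. Put

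$$f(x)=d\,\big(\Phi(x)-\Phi(0)\big).$$

Let $\mathcal F$ be the convex hull of all such functions. It contains 0 and is symmetric, since $1-\varphi$ is also a test. Its members are invariant under relabeling of the $R$ variables. They extend holomorphically to a neighborhood of the polydisc of radius $A_1$, through the formula for the Gaussian density.

For an edge set $F$, let

$$\Delta_Ff(z)=\sum_{S\subseteq F}(-1)^{|F\setminus S|}f(z_S),$$

where $z_S$ agrees with $z$ on $S$ and vanishes elsewhere. The bounds in Steps 2 and 3 are preserved by convex combinations, so we prove them for a single test.

*Step 2: disconnected edge sets.* Shifting one count $m_x$ by one changes its law by $1/M$ in total variation. So $|f(x)|\le d/M$ on $\Gamma$.

Suppose that $x,x'\in\Gamma\setminus\{0\}$ involve disjoint sets of variables. Up to a permutation, two blocks of types $x+x'$ and 0 are the same as two blocks of types $x$ and $x'$. Thus $f(x+x')-f(x)-f(x')$ is $d$ times a mixed second difference in the independent counts $m_x$ and $m_{x'}$. It is therefore $O(d/M^2)$. Taking alternating sums gives

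$$|\Delta_Ff(x)|\le Cd/M^2\qquad\text{for disconnected }F\text{ and }x\in\Gamma.\tag{S.9}$$

*Step 3: connected edge sets.* We claim that on the polydisc

$$|\Delta_Ff(z)|\le d^{\,\omega_H(z)+o(1)}\qquad\text{for connected }F\text{ and }H\subseteq F.\tag{S.10}$$

Let $p_z$ be the joint density of $n$ observations from a block of type $z$. For a real type $\theta$, put $U=(I+\tau\theta)^{-1/2}\tau(z-\theta)(I+\tau\theta)^{-1/2}$. A Gaussian integral gives

$$\int|p_z|^2/p_\theta=\det(I-U\overline U)^{-n/2}=d^{\,2|z-\theta|^2+o(1)},\tag{S.11}$$

where $|z-\theta|^2=\sum_e|z_e-\theta_e|^2$.

Call the vertex sets of the $\kappa=\kappa(H)$ components of $(V(F),H)$ the *parts*. Let $F_\times\subseteq F\setminus H$ be the set of edges of $F$ between different parts. Fix $S_0\subseteq F\setminus F_\times$. Choose $\theta\in\Gamma$ supported on $S_0$ and within $O(1/L)$ of $\operatorname{Re}z_{S_0}$. Under $p_\theta$ the parts are independent.

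Suppose first that $\kappa\ge2$, and put

$$\Xi=\sum_{S\subseteq F_\times}(-1)^{|F_\times\setminus S|}\,p_{z_{S_0\cup S}}/p_\theta.$$

This is a function of the data in the $\kappa$ parts. Integrating out any one part under $p_\theta$ gives zero. Indeed, some edge of $F_\times$ meets that part, and the Gaussian marginal of the other parts does not depend on this edge.

The contribution of $S_0$ to $\Delta_Ff(z)$ is $\pm d\,\mathbb E[\varphi\,\Xi]$, where the last free block has type $\theta$. The reservoir contains $M$ blocks of type $\theta$. Exchanging any part of the last block with the same part of one of these blocks preserves both $\varphi$ and the law of the data. So we may replace $\Xi$ by the average of the resulting $M^\kappa$ versions of it. These versions are orthogonal, by the previous paragraph. The Cauchy–Schwarz inequality and (S.11) bound the contribution by

$$d\,M^{-\kappa/2}\|\Xi\|_{L^2(p_\theta)}\le d^{\,\omega_H(z)+o(1)}.$$

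If $\kappa=1$, apply the same argument to $\Xi=p_{z_{S_0}}/p_\theta-1$. It bounds $f(z_{S_0})-f(\theta)$, and $|f(\theta)|\le d/M=d^{o(1)}$. Summing over $S_0$ proves (S.10).

*Step 4: bounded functions cannot separate the two distributions.* Let $w(B)\in\Gamma$ be the weight vector of $B\in\mathcal B$. Let $x(B)$ be the type whose weighted graph is $B$, with zero edge weights replaced by $\tau$. Then $x(B)=w(B)+O(\tau)$. Let $\nu,\nu'$ be the laws of $x(B)$ under $\mu_n,\mu_n'$.

Suppose that $f\in\mathcal F$ and $\|f\|:=\sup_{\mathcal X}|f|\le1$. By (S.11) with $\theta=0$, we have $|f|\le d^C$ on the polydisc. Take a real point whose coordinates are at most $A_1-1$ in absolute value, and vary one coordinate in a disc of radius $1/2$. The two-constants theorem on half-discs of radius 1 gives $|f|\le d^{C|y|}$ there. Cauchy's estimate with radius $1/L$ then bounds the partial derivatives at the real point by $CL$. Hence

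$$f(x(B))=f(w(B))+O(\tau L)=\sum_{\varnothing\ne F\subseteq\operatorname{supp}w(B)}\Delta_Ff(w(B))+O(\tau L).$$

Each summand depends only on the isomorphism type of the weighted graph $F$. The motifs with $D\le1$ therefore contribute equally under $\mu_n$ and $\mu_n'$. All other summands are $O(d^{-c})$, by (S.9), (S.10) and Lemma S.4. By rescaling, every $f\in\mathcal F$ satisfies

$$\int f\,d(\nu-\nu')\le\eta\max(1,\|f\|),\qquad\eta=C(\tau L+d^{-c}).\tag{S.12}$$

The assumption $L^5=o(n)$ gives $\eta=o(1/L)$.

*Step 5: the priors.* The signed measures $\xi$ on $\mathcal X$ of total variation norm at most $\eta$ form a weak-$*$ compact convex set. By the minimax theorem and (S.12),

$$\min_\xi\sup_{f\in\mathcal F}\int f\,d(\nu-\nu'-\xi)=\sup_{f\in\mathcal F}\Big\{\int f\,d(\nu-\nu')-\eta\|f\|\Big\}\le\eta.$$

Write a minimizer as $\xi^+-\xi^-$. Add mass at the type 0, where every $f$ vanishes, so that both parts have mass $\eta$. Put

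$$\lambda=\frac{\nu+\xi^-}{1+\eta},\qquad\lambda'=\frac{\nu'+\xi^+}{1+\eta}.$$

Draw the types of the free blocks independently from $\lambda$ for the first prior, and from $\lambda'$ for the second. Changing the law of one block from $\lambda$ to $\lambda'$ changes $\mathbb E\varphi$ by at most $\eta/d$. There are at most $d$ blocks, so the two mixtures are within $\eta$ in total variation.

With probability tending to one, only $o(d/L)$ types are drawn from $\xi^\pm$, and the other types have the stated frequencies. Condition both priors on this event. All degrees are below $R$, and all absolute weights are at most $A_1+1$. So the priors are supported on $\mathcal U(A_1+R)$. ∎

### S.3.3 Reduction to Bounded Blocks

Cutting two graphs arbitrarily could destroy the agreement between their visible counts. The next lemma avoids this by first using a cutting rule that depends only on visible structure.

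**Lemma S.6.** *Assume the hypotheses and condition (a) of Theorem 5.1, and let $0<\gamma<1/2$. For large $n$ there are weighted graphs $\widetilde W_n,\widetilde W_n'$ in $\mathcal H$, with equally many vertices, such that:*

*(i) their components have bounded size, and their weights lie in a fixed finite set;*

*(ii) they contain equally many copies of every motif with $D\le1$;*

*(iii) they arise from $W_n,W_n'$ by changing each weight by $O(\gamma)$, deleting $O(\gamma d)$ edges, and adding disjoint copies of subgraphs of the two resulting graphs on at most $\gamma d$ new vertices.*

*The constants in (iii) do not depend on $\gamma$.*

*Proof.* Call a motif a *core* if its deficiency is zero. Call $(F,w)$ *relevant* if $D(F,(1-\gamma)w)\le1$. Relevant motifs are visible, since shrinking the weights strictly increases a positive deficiency. Let $K=K(\gamma)$. We need two facts.

*Fact 1. The union of a visible motif $F$ and a core $F'$ that meets it is visible.*

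Given $q$, let $q'$ vanish on $F$ and equal $q$ elsewhere. Then

$$\operatorname{MST}_{F\cup F'}(q)\le\operatorname{MST}_F(q)+\operatorname{MST}_{F'}(q')\le\operatorname{MST}_F(q)+\sum_{e\in F'\setminus F}w_e^2h(q_e).$$

So the deficiency of the union is at most that of $F$.

*Fact 2. There is $K_0=K_0(\gamma)$ such that a relevant motif whose cores all have at most $K$ vertices has at most $K_0$ vertices.*

Choose $H\subseteq F$ to maximize $\kappa(H)-\sum_{e\notin H}w_e^2$. Within any component of $H$, deleting a set $S$ of edges creates at most $\sum_{e\in S}w_e^2$ new components. By (2.2) and $h(q)\ge q$, each nontrivial component of $H$ is thus a core. Comparing $H$ with $F$ gives $\sum_{e\notin H}w_e^2\le\kappa(H)-1$. Taking $q=q_0\mathbf 1_{F\setminus H}$, we obtain

$$1\ge D(F,(1-\gamma)w)\ge(\kappa(H)-1)\big[q_0-(1-\gamma)^2h(q_0)\big].$$

By (2.1), the bracket is positive for a small $q_0$ depending only on $\gamma$. This bounds $\kappa(H)$, and $|V(F)|\le K\kappa(H)$.

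Let $\gamma'\le\gamma$ be small in terms of $\gamma$, $K_0$, $s$ and the bound on the weights. Put $R=K(\gamma')$. We apply the following steps to both graphs.

*Step 1: rounding.* Replace each weight $w$ by $\operatorname{sign}(w)\,\gamma\max(0,\lfloor|w|/\gamma-U\rfloor)$, using independent uniform variables $U\in[0,1]$. The probability of any nonzero outcome is a continuous, compactly supported function of $w$. Rounding never increases $|w|$. So the expected count of any visible motif after rounding is a fixed multiple of $d\,\rho_{F,\chi}$, for some $\chi$ with compact support in $\mathcal V_F$. By (a), these expected counts differ between the two graphs by $o(d)$.

*Step 2: cutting the cores.* The *core graph* is the union of all cores with at most $R$ vertices. We partition it in rounds. In the current graph, call a connected vertex set $S$ *good* if $|S|\le K$ and at most $4\gamma|S|$ edges leave it. By hyperfiniteness, at least half of the current vertices lie in good sets.

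Give the good sets independent uniform labels, and select each one whose label is the smallest among the good sets it meets. Cut the edges leaving the selected sets, and set those sets aside. A good set meets only boundedly many others, so each round removes at least a fixed fraction of the vertices in expectation. After a fixed number of rounds, the expected number of remaining edges is at most $\gamma d$, and we cut them all. In expectation, at most $5\gamma d$ edges are cut. The core graph is left with components of at most $K$ vertices.

We claim that the expected counts of visible motifs still agree up to $o(d)$. Let $F_0$ be a copy of a visible motif in the rounded graph $W$. For $F_0\subseteq H\subseteq W$, let $p(H)$ be the probability that $F_0$ survives when the rule is run on $H$. Möbius inversion gives

$$p(W)=\sum_{F_0\subseteq H\subseteq W}b(H),\qquad b(H)=\sum_{F_0\subseteq H'\subseteq H}(-1)^{|H\setminus H'|}p(H').$$

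We have $b(H)=0$ if some edge of $H\setminus F_0$ never affects $p(H')$. The rule has bounded range, and it acts separately on the components of the core graph. Hence $b(H)\ne0$ only if $H$ has bounded size and is the union of $F_0$ with the components of the core graph of $H$ that meet $F_0$. Such an $H$ is visible, by repeated use of Fact 1.

The coefficient $b(H)$ depends only on the isomorphism type of the pair $(H,F_0)$. So the expected number of surviving copies is a fixed finite linear combination of visible counts of $W$. Step 1 now gives the claim.

Both steps are local functions of independent variables, so each count has variance $O(d)$. We can thus fix realizations in which at most $10\gamma d$ edges are cut from each graph, and in which the counts of all relevant motifs with at most $K_0$ vertices agree up to $o(d)$.

*Step 3: a finer cut.* Delete at most $\gamma'd$ further edges so that all components have at most $R$ vertices. Every core that remains was part of the core graph, and so has at most $K$ vertices. By Fact 2, every relevant motif that remains has at most $K_0$ vertices. The counts of each such motif differ by at most $C\gamma'd+o(d)$, where $C$ depends only on $K_0$ and $s$.

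*Step 4: exact matching.* Suppose that the first graph has $k$ more copies of a relevant motif $F$ than the second. For each $H\subseteq F$, add $k$ disjoint copies of $(V(F),H)$. Add them to the first graph if $|F\setminus H|$ is odd, and to the second otherwise. This removes the discrepancy for $F$ and changes no other discrepancy. It adds equally many vertices to both graphs.

Do this for each relevant motif, exchanging the roles of the graphs when needed. At most $\gamma d$ vertices are added if $\gamma'$ is small. Finally, multiply all weights by $1-\gamma$. ∎

### S.3.4 Proof of Theorem 5.1

Assume (a), and apply Lemma S.6. Let $R$ bound the component sizes. Pack the components of each graph greedily into blocks of $R'=\lceil R/\gamma\rceil$ vertices. Pad with isolated vertices, so that both graphs have the same number $N'$ of blocks and $d\le N'R'\le(1+O(\gamma))d$.

The two empirical distributions of blocks satisfy the hypothesis of Proposition S.5. In the resulting priors, all but $O(\gamma d)$ vertices lie in blocks that can be matched with those of $\widetilde W_n$ or $\widetilde W_n'$. The priors are therefore supported on matrices that are $O(\gamma)$-close to $W_n$ and $W_n'$. A small $\gamma$ gives (b).

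Conversely, let $\Theta\in\mathcal U(A)$ be $\delta$-close to $W_n$. Deleting its exceptional edges changes $\rho_j$ by $o(1)$ and leaves degrees at most $s$. Hence $|\rho_j(\Theta)-\rho_j(W_n)|\le\varepsilon_j(\delta)+o(1)$, where $\varepsilon_j(\delta)$ does not depend on $A$ and tends to zero with $\delta$. The same holds for $W_n'$. If (b) holds, Theorem 4.1 forces

$$\limsup_{n\to\infty}|\rho_j(W_n)-\rho_j(W_n')|\le2\varepsilon_j(\delta)$$

for all $j$ and $\delta$. This gives (a). ∎

## S.4 Proofs of the Optimality Results

### S.4.1 Proof of Theorem 4.3

Let $W_n\in\mathcal W_d$ be $W(\Theta_n)$ without its exceptional edges, and let $W_n'$ attain the minimum in (4.1). Their profiles are at distance $o(1)$.

Single edges are visible. So for every fixed $B$, only $o(d)$ edges of $W_n'$ have absolute weight in $[A_0+1,B]$. Reset to zero all weights of $W_n'$ that exceed $A_0+1$ in absolute value. This leaves $\mathcal I(W_n')$ unchanged. It changes each $\rho_j$ by $o(1)$, because $\chi_j$ has compact support.

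Now apply Theorem 5.1 with $\delta'=\delta/(5\ell+2)$. By honesty, the event

$$\widetilde{\mathcal I}\le\mathcal I(W_n')+2\ell\delta'd$$

has probability at least $1-\alpha-o(1)$ under $\mathbb P_{\Pi_n'}$. The same then holds under $\mathbb P_{\Pi_n}$, and hence under some $\widetilde\Theta_n$ in the support of $\Pi_n$. This matrix is $\delta$-close to $\Theta_n$ for large $n$, and

$$\mathcal I(\widetilde\Theta_n)\ge\mathcal I(\Theta_n)-2\ell\delta'd-\ell d/L.$$

Subtracting the two inequalities proves the theorem. ∎

### S.4.2 Proof of Theorem 4.4

Let $\bar r$ be the supremum in the theorem. By additivity and Möbius inversion,

$$\mathcal I(G)=\mathcal I(K_1)\,|V(G)|+\sum_{F\text{ connected}}\beta_FN_F(G),\tag{S.13}$$

where $K_1$ is a single vertex and $F$ has at least one edge.

*Lower bound.* Let $F\in\mathcal H$ satisfy $\beta_F\ne0$ and $0<r<r(F)$. With all weights equal to $\sqrt r$, the motif $F$ has $D>1$. Let $\mu$ and $\mu'$ be uniform on the spanning subgraphs of $F$ with an even and an odd number of edges, respectively. They give the same expected count to every motif other than $F$.

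Proposition S.5 yields asymptotically indistinguishable priors on some $\mathcal U(A,r)$. Under them, $\mathcal I/d$ converges to two different constants, because $\beta_F\ne0$. Under either prior, an honest bound is at most $d$ times the smaller constant plus $o(d)$, with probability at least $1-\alpha-o(1)$. So $r^*\ge r$, and therefore $r^*\ge\bar r$.

*Upper bound.* Let $\bar r<r'<r$ and $\Theta_n\in\mathcal U(A_0,r)$. Take $W_n,W_n'$ as in Section S.4.1. By Theorem 4.2, it suffices to show that $\mathcal I(W_n)\le\mathcal I(W_n')+o(d)$.

Delete from both graphs all edges with $w_e^2<r'$. This removes $o(d)$ edges from $W_n$, and it can only decrease $\mathcal I(W_n')$. It changes both profiles by $o(1)$, since for each $\epsilon>0$ only $o(d)$ edges of $W_n'$ have $\epsilon\le w_e^2\le r'$.

Now every copy of a graph $F$ with $r(F)<r'$ has its weights in a fixed compact subset of $\mathcal V_F$. So the unweighted counts of such an $F$ agree up to $o(d)$. If only finitely many $\beta_F$ are nonzero, (S.13) finishes the proof.

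If $\mathcal H$ is hyperfinite, apply Lemma S.6 with $\gamma$ so small that all squared weights stay above $\bar r$. Every copy of every $F$ with $\beta_F\ne0$ is then visible. So (S.13) gives $\mathcal I(\widetilde W_n)=\mathcal I(\widetilde W_n')$, and hence $|\mathcal I(W_n)-\mathcal I(W_n')|=O(\gamma d)$. Letting $\gamma\to0$ proves the theorem. ∎

It remains to justify the upper bound for $\mathcal I_{\rm Conn}$ in Example 4.2 when $\mathcal H$ is not hyperfinite. Take $1<r'<r$ in the argument above. Then all connected subgraph counts agree up to $o(d)$. By (S.13) and the degree bound, the number of components with at most $K$ vertices is a finite linear combination of these counts and $d$. There are at most $d/K$ larger components. Letting $K\to\infty$ gives $r^*(\mathcal I_{\rm Conn})\le1$.
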